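\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[The multivariate Vandermonde determinant]
{On the log canonical threshold of the multivariate Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\da}{\mathfrak{a}}
\newcommand{\db}{\mathfrak{b}}
\newcommand{\dS}{\mathfrak{S}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
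\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We determine the log canonical threshold of the Vandermonde determinant of
degree $k$ in $n$ variables for all $n$ and $k$. It follows that the Gibbs
stability threshold of $\mathbb{P}^n$ at every anticanonical level is exactly
$1-n/N$, where $N$ is the number of points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro_section}

Berman's probabilistic approach to K\"ahler-Einstein metrics \cite{B} attaches
to a Fano variety $X$ a sequence of determinantal divisors on powers of $X$.
Their log canonical thresholds, the \emph{Gibbs stability thresholds}, decide
whether the canonical point processes on $X$ exist. Computing these thresholds
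in dimension at least two is a basic problem, and to our knowledge it has been
open even for $X=\pr^2$. For projective spaces the divisor is defined by the
determinant of multivariate polynomial interpolation. The purpose of this paper
is to compute its threshold in every dimension and every degree.

\begin{definition}\label{V_dfn}
For $n\geq 1$ and $k\geq 0$, set
\[
N_{n,k}:=\binom{n+k}{n},\qquad
S_{n,k}:=\binom{n+k}{n+1}=\sum_{d=0}^{k-1}N_{n,d}=\frac{k}{n+1}N_{n,k}.
\]
We write $N$ and $S$ when $n$ and $k$ are fixed. The \emph{Vandermonde
determinant} of degree $k$ in $n$ variables is the polynomial
\[
\Delta_{n,k}(x_1,\dots,x_N):=
\det\bigl(x_j^{\alpha}\bigr)_{1\leq j\leq N,\ |\alpha|\leq k}
\qquad (x_1,\dots,x_N\in\A^n).
\]
For $Q\geq N$, let $\da_Q$ be the ideal on $(\A^n)^Q$ generated by the
polynomials $\Delta_{n,k}(x_{j_1},\dots,x_{j_N})$ with
$1\leq j_1<\dots<j_N\leq Q$. In particular $\da_N=(\Delta_{n,k})$.
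\end{definition}

\begin{remark}\label{V_rmk}
We have $\sum_{|\alpha|\leq k}\alpha_i=S$ for each $i$. Hence an affine
transformation with linear part $g$, applied to all the points, multiplies
$\Delta_{n,k}$ by $(\det g)^S$.
\end{remark}

\begin{definition}[{see \cite{B, F, XZ}}]\label{G_dfn}
Let $X$ be a Fano manifold and let $s_1,\dots,s_N$ be a basis of
$H^0(X,-lK_X)$, where $l\geq 1$. Let $D_l\subset X^N$ be the divisor of
$\det(s_i(x_j))$. We set
\[
\gamma_l(X):=\lct\Bigl(X^N,\frac{1}{l}D_l\Bigr),\qquad
\gamma(X):=\liminf_{l\to\infty}\gamma_l(X).
\]
\end{definition}

Our result is the following.

\begin{thm}[Main Theorem]\label{mainthm}
For all $n\geq 1$ and $k\geq 1$, we have
\[
\lct\bigl((\A^n)^N,\Delta_{n,k}\bigr)=
\begin{cases}
1 & \text{if }k\leq n,\\[4pt]
\dfrac{N_{n,k}-n}{S_{n,k}} & \text{if }k\geq n+1.
\end{cases}
\]
More generally, if $k\geq n+1$, then $\lct((\A^n)^Q,\da_Q)=(Q-n)/S_{n,k}$ for
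every $Q\geq N_{n,k}$.
\end{thm}

Any finite subset of $\pr^n$ lies in an affine chart. Taking $k=l(n+1)$, so
that $S=lN$, we obtain:

\begin{corollary}\label{main_cor}
For all $n\geq 1$ and $l\geq 1$, we have
\[
\gamma_l(\pr^n)=1-\frac{n}{h^0(\pr^n,-lK_{\pr^n})}.
\]
In particular $\gamma(\pr^n)=1$.
\end{corollary}

Since $\Delta_{n,k}$ is homogeneous, the same values are obtained if the
thresholds are taken only near the diagonal, as in \cite{F}.

We recall what was known. For $k=1$ the polynomial $\Delta_{n,k}$ is a generic
determinant. For $n=1$ it defines the braid arrangement, and Fujita
\cite[Section 3]{F} computed $\gamma_l(\pr^1)$ from Musta\c{t}\u{a}'s formula
for hyperplane arrangements \cite{M}. Gibbs stability in the presence of
automorphisms, especially for log Fano curves, is studied in \cite{ABS}. In any
dimension, $\gamma(X)\geq 1$ implies K-semistability \cite{F}, and
$\gamma(X)\leq\delta(X)$ by Fujita and Odaka \cite{FO}. The general lower bound
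by Tian's $\alpha$-invariant gives only $\gamma(\pr^n)\geq 1/(n+1)$. Berman's
conjecture (see \cite[Section 2.3]{XZ}) predicts that $\gamma(X)\geq 1$ whenever
$X$ is K-semistable. That prediction concerns the limit and does not determine
any individual threshold. Corollary \ref{main_cor} confirms it for $\pr^n$ and
gives every term of the sequence. We do not treat general $X$ here.

The paper is organized as follows. In Section \ref{prelim_section}, we collect
facts on invariant divisors and logarithmic derivations. In Section
\ref{Gr_section}, we show that the value $(Q-n)/S$ comes from configurations
lying on a hyperplane. We also show that a smaller threshold would be computed
by a valuation which is symmetric in the points and centered at a configuration
in linearly general position. In Section \ref{key_section}, we prove two upper
bounds for the vanishing order of $\Delta_{n,k}$ along such a valuation. The
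first compares the configuration with its projection to $\A^{n-1}$. The second
uses Hermite interpolation along the line through two of the points. In Section
\ref{proof_section}, we take a convex combination of the two bounds and prove
Theorem \ref{mainthm} by induction on $n$.

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Our
references for singularities of pairs and vanishing theorems are \cite{KoMo}
and \cite{L}. We use the convention $N_{n,d}=0$ for $d<0$, and we often use
\begin{equation}\label{binom_eq}
N_{n,d}-N_{n,d-1}=N_{n-1,d},\qquad
N_{n,d}\geq 2N_{n,d-1}\quad(d\leq n).
\end{equation}
The inequality shows that $N_{n,d}-S_{n,d}$ is nondecreasing in $d$ for
$1\leq d\leq n$. Its value at $d=1$ is $n$.

\section{Preliminaries}\label{prelim_section}

\subsection{Invariant divisors}

For a nonzero ideal $\db$ on a smooth variety $X$, the number $\lct(X,\db)$ is
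the infimum of $A_X(E)/\ord_E\db$ over all prime divisors $E$ over $X$, where
$A_X$ is the log discrepancy. If $\db\neq\sO_X$, it is attained on any log
resolution. The next lemma is the usual combination of tie-breaking with the
proof of the Koll\'ar--Shokurov connectedness theorem.

\begin{lemma}\label{inv_lem}
Let a finite group $\Gamma$ act on a smooth projective variety $X$. Suppose that
$-K_X\sim rH$ with $H$ ample. Let $\db\neq 0,\sO_X$ be a $\Gamma$-invariant
ideal such that $\db\otimes\sO_X(SH)$ is globally generated. If
$c:=\lct(X,\db)<r/S$, then $c$ is computed by a $\Gamma$-invariant prime divisor
over $X$.
\end{lemma}

\begin{proof}
Take an equivariant projective log resolution $\pi\colon Y\to X$. Let
$\sum E_i$ be the union of the exceptional divisor and the zero locus of
$\db\sO_Y$. After blowing up its strata in order of increasing dimension, we may
assume that distinct $E_i$ in the same orbit are disjoint. Set $a_i:=A_X(E_i)$
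and $d_i:=\ord_{E_i}\db$. There is an invariant effective $\Q$-divisor
$G=\sum f_iE_i$ such that $\pi^*H-G$ is ample. After a perturbation, the numbers
$f_i/d_i$ (for $d_i>0$) are different on different orbits. For small rational
$\varepsilon>0$, the minimum
\[
c':=\min_{d_i>0}\frac{a_i-\varepsilon f_i}{d_i}\in(0,c]
\]
is then attained on exactly one orbit, and the members of this orbit compute
$c$. Let $E$ be their sum, and set $B:=\sum(1-a_i+c'd_i+\varepsilon f_i)E_i$.
The divisor
\[
-(K_Y+B)\sim_\Q(r-c'S-\varepsilon)\pi^*H
+c'\Bigl(S\pi^*H-\sum d_iE_i\Bigr)+\varepsilon(\pi^*H-G)
\]
is ample. Moreover $\lceil -B\rceil=R-E$, where $R$ is effective, exceptional,
and has no component in common with $E$. By Kawamata--Viehweg vanishing,
$\Bbbk=H^0(Y,\sO_Y(R))$ surjects onto $H^0(E,\sO_E(R))$, which contains
$H^0(E,\sO_E)$. Thus $E$ is connected, and hence prime.
\end{proof}

\subsection{Symmetric configurations}

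\begin{definition}\label{conf_dfn}
Let $Q\geq n+1$. A \emph{symmetric configuration} of $Q$ points in dimension $n$
consists of the following data:
\begin{itemize}
\item
a finitely generated field $L$ over $\Bbbk$ with a divisorial valuation $w$ whose
value group is $\Z$; we denote the valuation ring by $\sO$, a uniformizer by $t$,
and the residue field by $\kappa$;
\item
points $x_1,\dots,x_Q\in\sO^n$ whose $nQ$ coordinates are algebraically
independent over $\Bbbk$;
\item
an action of the symmetric group $\dS_Q$ on $L$ over $\Bbbk$ which preserves $w$
and satisfies $\sigma(x_j)=x_{\sigma(j)}$.
\end{itemize}
We require that the residues of the coordinates of $x_1,\dots,x_{n+1}$ be
algebraically independent over $\Bbbk$. If $Q\geq N_{n,k}$, we set
\[
F_k:=w\bigl(\Delta_{n,k}(x_1,\dots,x_N)\bigr).
\]
\end{definition}

By symmetry, any $N$ of the points give the same value $F_k$. Likewise, for any
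$n+1$ of the points, the differences from one of them form a basis of $\sO^n$.
The first $R$ points form a symmetric configuration if $R\geq n+1$. For
$n\geq 2$, the points $x'_j\in\sO^{n-1}$ obtained by omitting the last
coordinate also form a symmetric configuration. We mark its invariants with a
prime.

Let $\sD$ be the $\sO$-module of \emph{logarithmic derivations}, that is, of
$\Bbbk$-derivations $\delta$ of $L$ with $w(\delta f)\geq w(f)$ for all $f\in L$.
If $w=\ord_E$ on a smooth model of $L$, then $\sD$ is the stalk of the sheaf of
vector fields tangent to $E$ at the generic point of $E$. For $R\leq Q$, set
\[
\sL_R:=\{(\delta x_1,\dots,\delta x_R)\mid\delta\in\sD\}\subset\sO^{nR},
\qquad A_R:=\len(\sO^{nR}/\sL_R).
\]
The length is finite because the coordinates are algebraically independent. This
is the description of log discrepancies by norms of differential forms, for
which see \cite{T}.

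\begin{lemma}\label{A_lem}
\begin{enumerate}
\item\label{A_lem1}
If $L=\Bbbk(x_1,\dots,x_Q)$, then $A_Q$ is the log discrepancy of $w$ over
$(\A^n)^Q$.
\item\label{A_lem2}
The quotient $A_R/(R-n)$ is nondecreasing in $R$ for $n<R\leq Q$.
\item\label{A_lem3}
For any integer $e\geq 1$, the same points form a symmetric configuration in an
extension of $L$ whose valuation restricts to $ew$. All the numbers $F_k$, $A_R$,
$F'_k$, $A'_R$ are then multiplied by $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{A_lem1}
Take local coordinates $t,z_2,\dots,z_{nQ}$ at the generic point of $E$. Then
$t\partial_t,\partial_{z_2},\dots,\partial_{z_{nQ}}$ is a basis of $\sD$. Hence
$A_Q$ is one plus the order of the Jacobian along $E$.

\eqref{A_lem2}
Every $\Bbbk$-derivation of $\kappa$ lifts to $\sD$, so $A_R=0$ for $R\leq n+1$.
The difference $A_j-A_{j-1}$ is the colength in $\sO^n$ of
\[
\{\delta x_j\mid\delta\in\sD,\ \delta x_1=\dots=\delta x_{j-1}=0\}.
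\]
This colength is unchanged if we replace $x_j$ by $x_{j+1}$. It does not
decrease if we then add the condition $\delta x_j=0$. Hence the differences are
nondecreasing, and $A_R/(R-n)$ is their average over $n<j\leq R$.

\eqref{A_lem3}
Adjoin a variable $\tau$ fixed by $\dS_Q$, and give $\sum f_i\tau^i$ the value
$\min_i(ew(f_i)+i)$. This valuation of $L(\tau)$ is divisorial. A basis of its
logarithmic derivations consists of $\tau\partial_\tau$ and a basis of $\sD$,
extended by $\delta\tau=0$. The assertion follows.
\end{proof}

\subsection{Uniform position}

The group $\dS_R$ acts on $\kappa$, and it acts semilinearly on $\kappa^R$ by
also permuting the coordinates. We call a subspace of $\kappa^R$ \emph{uniform}
if it is stable under this action. For subspaces $G$ and $H$, let $H*G$ be the
span of the coordinatewise products. The following is Castelnuovo's argument for
points in uniform position (cf.\ \cite[Chapter III]{ACGH}).

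\begin{lemma}\label{unif_lem}
Let $G,H\subset\kappa^R$ be nonzero uniform subspaces of dimensions $g$ and $m$.
Then $G$ projects isomorphically onto any $g$ coordinates, and
\[
\dim(H*G)\geq\min\{R,\ g+m-1\}.
\]
\end{lemma}

\begin{proof}
The first assertion holds for some set of $g$ coordinates, and hence for every
such set. Now take $\min\{R,g+m-1\}$ coordinates and single out one of them.
Divide the others into a set of size at most $g-1$ and a set of size at most
$m-1$. There are vectors in $G$ and in $H$ which vanish on these two sets,
respectively, and are nonzero at the distinguished coordinate. Their products
show that $H*G$ surjects onto the chosen coordinates.
\end{proof}

\section{Configurations on a hyperplane}\label{Gr_section}

In this section, we separate the contribution of the configurations which do not
span $\A^n$.

\begin{proposition}\label{Gr_prop}
Let $k\geq 1$ and $Q\geq N_{n,k}$, and set $c:=\lct((\A^n)^Q,\da_Q)$. Then
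$c\leq(Q-n)/S$. If the inequality is strict, then there is a symmetric
configuration of $Q$ points in dimension $n$ with $A_Q=cF_k>0$.
\end{proposition}

\begin{proof}
Set $W:=\Bbbk^Q/\Bbbk(1,\dots,1)$. The quotient of $(\A^n)^Q$ by simultaneous
translations is $\Hom(\Bbbk^n,W)$, and $\da_Q$ descends to it. Let $\G$ be the
Grassmannian of $n$-dimensional subspaces of $W$. The variety $Z$ of pairs
$(U\in\G,\ \Bbbk^n\to U)$ is a vector bundle over $\G$, and
$Z\to\Hom(\Bbbk^n,W)$ is proper and birational. Over a standard chart of $\G$,
this morphism is
\[
(Y,g)\longmapsto\begin{pmatrix}g\\ Yg\end{pmatrix},
\]
where $g$ is an $n\times n$ matrix and $Y$ is a $(Q-1-n)\times n$ matrix. Its
Jacobian is $(\det g)^{Q-1-n}$. By Remark \ref{V_rmk}, the generators of $\da_Q$
define sections of $\sO_\G(S)$. If $\db$ is the ideal they generate, then
$\da_Q\sO_Z=(\det g)^S\cdot\db\sO_Z$.

The generic determinant has log canonical threshold one. Indeed, it degenerates
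under a torus action to the product of the diagonal entries, and thresholds are
lower semicontinuous (see \cite[\S 9.5]{L}). Since $g$ and $Y$ are separate sets
of variables, the pair with ideal $\da_Q^b$ is log canonical if and only if
$bS-(Q-1-n)\leq 1$ and $(\G,\db^b)$ is log canonical. Thus
\[
c=\min\Bigl\{\frac{Q-n}{S},\ \lct(\G,\db)\Bigr\}.
\]

Assume that $c<(Q-n)/S$. Since $\sO_\G(-K_\G)=\sO_\G(Q-1)$, Lemma \ref{inv_lem}
gives an $\dS_Q$-invariant prime divisor over $\G$ which computes $c$. The open
set $\Omega\subset(\A^n)^Q$ of configurations which span $\A^n$ is a torsor over
$\G$ under the affine group. Pulling back the divisor, we get a divisorial
valuation $w$ of $\Bbbk(x_1,\dots,x_Q)$ which computes $c$. It has a center in
$\Omega$, and it is invariant under $\dS_Q$ and under the affine group.

At the generic point of this center, some $n+1$ of the points are affinely
independent. By symmetry, the first $n+1$ are. The affine group is transitive on
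affinely independent $(n+1)$-tuples, so the center dominates $(\A^n)^{n+1}$. We
therefore have a symmetric configuration. Finally $w(\da_Q)=F_k$, and the
assertion follows from Lemma \ref{A_lem} \eqref{A_lem1}.
\end{proof}

For $n=1$, the points of a symmetric configuration have distinct residues, so
$F_k=0$. Thus Proposition \ref{Gr_prop} already contains the one-variable case.

\section{Key propositions}\label{key_section}

Throughout this section, we fix $n\geq 2$, $k\geq 1$, and a symmetric
configuration of $Q\geq N$ points in dimension $n$. We assume that the values of
$w$ on $\Bbbk(x_1,\dots,x_Q)^\times$ are divisible by $(kN)!$. This can be
arranged by Lemma \ref{A_lem} \eqref{A_lem3}.

Let $V$ be the $\sO$-module of polynomials in $u_1,\dots,u_n$ of degree at most
$k$, and set $\partial_i:=\partial/\partial u_i$. Derivations $\delta\in\sD$ act
on $V\otimes L$ through the coefficients. For an integer $s\geq 0$, consider the
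linear functionals
\[
p_{j,q}(P):=t^{sq}(\partial_n^qP)(x_j)\qquad(1\leq j\leq Q,\ q\geq 0),
\]
and set
\[
\Lambda_s:=\{P\in V\otimes L\mid p_{j,q}(P)\in\sO\text{ for all }j,q\},\qquad
\Phi(s):=\len(\Lambda_s/V).
\]
These form an increasing sequence of lattices containing $V$. One can think of
$\Lambda_s$ as the polynomials which are bounded on the discs through the points
$x_j$, in the direction of the last coordinate, of radius $|t^s|$. We say that
$\Lambda_s$ is \emph{cut out by $R$ points} if the conditions with $j\leq R$
suffice to define it.

Reducing $(p_{1,q},\dots,p_{Q,q})$ modulo $t$, we get maps
$\ev_q\colon\Lambda_s/t\Lambda_s\to\kappa^Q$ which are jointly injective. Set
\[
W_q:=\bigcap_{i<q}\ker\ev_i,\qquad G_q:=\ev_q(W_q),\qquad g_q=g_q(s):=\dim G_q,
\]
and
\[
\Sigma=\Sigma(s):=\sum_{q\geq 0}qg_q=\sum_{q\geq 1}\dim W_q.
\]
Each $G_q$ is uniform, and $\sum_qg_q=N$. Since $t^s\partial_n$ preserves
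$\Lambda_s$, we have $G_0\supset G_1\supset\cdots$. We write $W_q^{(d)}$ for the
same space formed with polynomials of degree at most $d$.

Part \eqref{L_lem2} of the next lemma computes the order of a determinant from a
basis adapted to a filtration (cf.\ \cite[Lemma 4.1]{F}).

\begin{lemma}\label{L_lem}
\begin{enumerate}
\item\label{L_lem1}
We have $\Phi(0)=\sum_{d=1}^kF'_d$, and $\Lambda_0$ is cut out by $N_{n-1,k}$
points. The function $g_0(s)$ is nondecreasing. For $s\gg 0$, we have
$\Phi(s)=F_k$ and $g_0(s)=N$.
\item\label{L_lem2}
We have $\Phi(s+1)-\Phi(s)=\Sigma(s)$. Both $\Lambda_s$ and $\Lambda_{s+1}$ are
cut out by $g_0(s)$ points.
\item\label{L_lem3}
We have $\Sigma\leq\sum_{d=1}^k\dim W_1^{(d)}$ and $\dim W_1^{(d)}\leq N_{n,d-1}$.
In particular,
\[
\Sigma\leq S\qquad\text{and}\qquad\Sigma\leq S-g_0+N_{n-1,k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{L_lem1}
All maximal minors of the matrix $(x_j^\alpha)$ have valuation $F_k$. Hence the
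lattice of polynomials with integral values at all the points is defined by any
$N$ of them, and it has length $F_k$ over $V$. It equals $\Lambda_s$ for
$s\gg 0$. The number $g_0(s)$ is the dimension of the image of $\Lambda_s$ in
$\kappa^Q$ under evaluation, so it increases to $N$. A polynomial
$\sum_dP_d(u_1,\dots,u_{n-1})u_n^{k-d}$ with $\deg P_d\leq d$ belongs to
$\Lambda_0$ if and only if $P_d(x'_j)\in\sO$ for all $d$ and $j$. We apply the
preceding observation to the points $x'_j$ in each degree $d$, noting that
$F'_0=0$.

\eqref{L_lem2}
The number $\Phi(s)$ is the least valuation of the determinant on $V$ of $N$ of
the functionals $p_{j,q}$. A family attains this minimum exactly when it is a
basis of the dual lattice $\Lambda_s^\vee$. For a fixed family, the valuation is
$b+sr$, where $(kN)!$ divides $b$ and where $r\leq kN$ is the sum of the orders
$q$. Hence the minimum, as a function of a real variable $s$, has its break
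points at integers. It follows that $\Phi(s+1)-\Phi(s)$ is the least $r$ among
the families which are bases of $\Lambda_s^\vee$. A family with this least $r$
also gives a basis of $\Lambda_{s+1}^\vee$.

The functionals of order less than $q$ vanish on $W_q$. Thus a basis has at least
$\dim W_q$ members of order at least $q$, and so $r\geq\Sigma$. By Lemma
\ref{unif_lem}, the family $\{p_{j,q}\mid j\leq g_q\}$ is injective on
$\Lambda_s/t\Lambda_s$. It is therefore a basis. It has $r=\Sigma$, and it
involves only the first $g_0$ points.

\eqref{L_lem3}
For $q\geq 1$, the operator $t^s\partial_n$ induces an injection
$W_q^{(d)}\to W_{q-1}^{(d-1)}$. Hence
$\dim W_q\leq\dim W_1^{(k-q+1)}\leq N_{n,k-q}$. For the last inequality of the
statement, use $\dim W_1=N-g_0$ in place of the bound $N_{n,k-1}$.
\end{proof}

We next decompose the log discrepancy according to the same parameter $s$. For
$R\leq Q$, set
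\[
\sC_R:=\{(\delta x_{1,n},\dots,\delta x_{R,n})\mid
\delta\in\sD,\ \delta x'_1=\dots=\delta x'_R=0\}\subset\sO^R.
\]
This is the kernel of the surjection $\sL_R\to\sL'_R$. Let $H_R(s)$ be the image
of $t^{-s}\sC_R\cap\sO^R$ in $\kappa^R$. It is uniform, and its dimension
$m_R(s)$ is the number of elementary divisors $t^b$ of $\sC_R$ with $b\leq s$.
Therefore
\begin{equation}\label{A_eq}
A_R=A'_R+\sum_{s\geq 0}\bigl(R-m_R(s)\bigr).
\end{equation}
If $\delta\in\sD$ satisfies $\delta x'_j=0$ and $\delta x_{j,n}=t^s\xi_j$ with
$\xi_j\in\sO$, then the chain rule gives
\begin{equation}\label{chain_eq}
\delta\bigl(p_{j,q}(P)\bigr)
=sq\,\frac{\delta t}{t}\,p_{j,q}(P)+p_{j,q}(\delta P)+\xi_j\,p_{j,q+1}(P).
\end{equation}
In particular, if this holds for all $j\leq R$ and $\Lambda_s$ is cut out by $R$
points, then $\delta\Lambda_s\subset\Lambda_s$.

\begin{proposition}\label{K_prop}
Assume that $R\leq Q$ and $g_0(s)<\min\{R,N\}$. Set $m:=m_R(s)$.
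\begin{enumerate}
\item\label{K_prop1}
If $q\geq 1$ and $g_q>0$, then $g_{q-1}\geq g_q+m-1$. In particular $m\leq g_0$.
\item\label{K_prop2}
If $k\leq n$, then $\Sigma\leq N-m$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{K_prop1}
We may assume $m\geq 1$. By Lemma \ref{L_lem} \eqref{L_lem2}, the lattice
$\Lambda_s$ is cut out by $R$ points. By Lemma \ref{unif_lem}, every $G_i$
injects into the first $R$ coordinates. So we may truncate the maps $\ev_i$ to
these coordinates without changing the $W_i$ or the $g_i$. Take $\xi\in H_R(s)$,
represented by $\delta\in\sD$, and take $P\in\Lambda_s$ whose class lies in $W_q$.
Then $\delta P\in\Lambda_s$. Since $\delta(t\sO)\subset t\sO$, equation
\eqref{chain_eq} gives
\[
\ev_i(\delta P)=-\xi*\ev_{i+1}(P)\qquad(i<q).
\]
Hence $H_R(s)*G_q\subset G_{q-1}$. As $g_{q-1}<R$, Lemma \ref{unif_lem} gives the
inequality. Finally $g_1>0$, because $g_0<N$.

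\eqref{K_prop2}
Let $e$ be the least degree with $W_1^{(e)}\neq 0$, so that $1\leq e\leq k$. The
hypotheses of \eqref{K_prop1} hold in degree $e$, since $g_0$ does not increase
when the degree is lowered. Thus $\dim W_1^{(e)}\leq N_{n,e}-m$. By Lemma
\ref{L_lem} \eqref{L_lem3},
\[
\Sigma\leq N_{n,e}-m+\sum_{d=e+1}^kN_{n,d-1}=(N_{n,e}-S_{n,e})+S-m.
\]
Since $e\leq k\leq n$, we have $N_{n,e}-S_{n,e}\leq N-S$.
\end{proof}

For the second bound, set
\[
T:=\sum_{|\alpha|\leq k}\lfloor\alpha_n/2\rfloor=N_{n,k-2}+N_{n,k-4}+\cdots.
\]
Comparing this with $S=N_{n,k-1}+N_{n,k-2}+\cdots$ and using \eqref{binom_eq},
we get
\begin{equation}\label{T_eq}
T\leq S/2,\qquad\text{and}\qquad T\leq S/3\quad\text{if }k\leq n.
\end{equation}

\begin{proposition}\label{H_prop}
Let $M$ be an integer with $N_{n-1,k}\leq M\leq Q-n-1$. Let $s_0\geq 0$ be the
least integer with $g_0(s_0)\geq\min\{M,N\}$. Then there is an integer $a\geq 0$
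such that
\begin{gather}
A_Q\geq A'_M+\sum_{s<s_0}\bigl(M-m_M(s)\bigr)+(Q-M)a
+\sum_{s\geq s_0}\bigl(Q-m_Q(s)\bigr),\label{H_eq1}\\
\Phi(s_0)\leq Sa-(S-T)s_0.\label{H_eq2}
\end{gather}
\end{proposition}

\begin{proof}
Set $\Lambda:=\Lambda_{s_0}$. It is cut out by $M$ points. This follows from
Lemma \ref{L_lem} \eqref{L_lem1} if $s_0=0$, and from Lemma \ref{L_lem}
\eqref{L_lem2} with $s=s_0-1$ otherwise. Let $e_1,\dots,e_n$ be the standard
basis of $\sO^n$, and set
\begin{align*}
\sD_0&:=\{\delta\in\sD\mid\delta x_j\in t^{s_0}\sO e_n\text{ for all }j\leq M\},\\
B_j&:=\{\delta x_j\mid\delta\in\sD_0\}+t^{s_0}\sO e_n\qquad(M<j\leq Q).
\end{align*}
By \eqref{chain_eq}, every $\delta\in\sD_0$ preserves $\Lambda$. By symmetry, the
lattices $B_j$ have the same colength in $\sO^n$. We call it $a$.

For $R=M$ and $R=Q$, set $\tilde{\sL}_R:=\sL_R+(t^{s_0}\sO e_n)^{\oplus R}$. This
is an extension of $\sL'_R$ by $\sC_R+t^{s_0}\sO^R$, so its colength is
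\[
\tilde{A}_R:=A'_R+\sum_{s<s_0}\bigl(R-m_R(s)\bigr).
\]
The projection $\tilde{\sL}_Q\to\tilde{\sL}_M$ is surjective, and its kernel is
contained in $\bigoplus_{j>M}B_j$. Hence $\tilde{A}_Q\geq\tilde{A}_M+(Q-M)a$.
Together with \eqref{A_eq}, this proves \eqref{H_eq1}.

We turn to \eqref{H_eq2}. The vector $v:=x_{M+2}-x_{M+1}$ is primitive in $\sO^n$.
Let $\rho$ be the least integer with $t^\rho v\in B_{M+1}$. By symmetry, $\rho$ is
also the least integer with $t^\rho(x_i-x_j)\in B_j$, for any distinct $i,j>M$.
For fixed $j$, these differences generate $\sO^n$, because $Q-M\geq n+1$. Thus
$t^\rho\sO^n\subset B_j$. For $\xi\in L^n$, write $\partial_\xi$ for the
derivative in the direction $\xi$.

\begin{claim}\label{H_claim}
Let $j>M$ and $\xi_1,\dots,\xi_r\in B_j$, where $r\geq 0$. There is an operator
$\Theta\in L[\partial_1,\dots,\partial_n]$ of the form
\[
\Theta=\partial_{\xi_1}\cdots\partial_{\xi_r}+(\text{terms of order less than }r)
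\]
such that $(t^{\rho|\beta|}\partial^\beta\Theta P)(x_j)\in\sO$ for all
multi-indices $\beta$ and all $P\in\Lambda$.
\end{claim}

\begin{proof}[Proof of Claim \ref{H_claim}]
Let $\sE$ be the $\sO$-module of all $\Theta\in L[\partial_1,\dots,\partial_n]$
such that $(\Theta P)(x_j)\in\sO$ for every $P\in\Lambda$. It contains $1$, and it
is stable under multiplication by $t^{s_0}\partial_n$. Let $\delta\in\sD_0$ act on
operators through their coefficients. Then
\[
\delta\bigl((\Theta P)(x_j)\bigr)
=\bigl((\delta\Theta+\partial_{\delta x_j}\Theta)P\bigr)(x_j)
+\bigl(\Theta(\delta P)\bigr)(x_j),
\]
so $\sE$ is stable under $\Theta\mapsto\delta\Theta+\partial_{\delta x_j}\Theta$.
Consequently, for each $\xi\in B_j$ we can choose $\delta\in\sD_0$ such that the
map $\nabla_\xi\Theta:=\delta\Theta+\partial_\xi\Theta$ preserves $\sE$. We have
\[
\nabla_\xi\bigl(t^{\rho|\beta|}\partial^\beta\Theta\bigr)
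=t^{\rho|\beta|}\partial^\beta\nabla_\xi\Theta
+\rho|\beta|\frac{\delta t}{t}\cdot t^{\rho|\beta|}\partial^\beta\Theta.
\]
Take $\Theta=1$ and $\xi=t^\rho e_i$. Induction on $|\beta|$ shows that all
$t^{\rho|\beta|}\partial^\beta$ belong to $\sE$, which is the case $r=0$. The same
identity and induction on $r$ show that
$\Theta=\nabla_{\xi_1}\cdots\nabla_{\xi_r}1$ has the required properties.
\end{proof}

We first deduce that $\rho\geq s_0$. We may assume $s_0>0$. For $s=s_0-1$ we have
$g_0<N$, and so $G_1\neq 0$. As $G_1$ is uniform, there is $P\in\Lambda_{s_0-1}$
with all $P(x_j)\in t\sO$ and with $t^{s_0-1}\partial_nP(x_{M+1})$ a unit. Then
$P/t\in\Lambda$, and $\partial_n(P/t)(x_{M+1})$ has valuation $-s_0$. Claim
\ref{H_claim} with $r=0$ gives $\rho\geq s_0$.

Choose affine coordinates $(y,z)=(y_1,\dots,y_{n-1},z)$ over $\sO$ in which
$x_{M+1}=(0,0)$ and $x_{M+2}=(0,1)$. Filter $V$ and $\Lambda$ by the order of
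vanishing along the line $y=0$. Then $\Phi(s_0)$ is the sum of the lengths of the
quotients of the graded pieces. Suppose that $P\in\Lambda$ vanishes to order at
least $r$ along the line. Let $P_r(y,z)$ be its part of degree $r$ in $y$. It has
degree at most $k-r$ in $z$.

For $b=0,1$, let $\bar{B}_b$ be the image of $B_{M+1+b}$ in $\sO^n/\sO v$. It has
colength $a-\rho$. Apply Claim \ref{H_claim} at the point $(0,b)$, with the
$\sO$-linear combination $t^{\rho q}\partial_z^q$ of the operators
$t^{\rho|\beta|}\partial^\beta$. The terms of $\Theta$ of order less than $r$
contribute zero, because $\partial_z^qP$ still vanishes to order $r$ along the
line. Hence the form
\[
t^{\rho q}\,\partial_z^qP_r(y,b)
\]
has coefficients in $\sO$ with respect to coordinates dual to a basis of
$\bar{B}_b$. The forms of degree $r$ with this property make up a lattice. Its
length over the standard lattice is $(a-\rho)\sum_{|\beta|=r}\beta_1$, where now
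$\beta\in\Z_{\geq 0}^{n-1}$.

For $0\leq i\leq k-r$, take the derivative in $z$ of order $\lfloor i/2\rfloor$,
at $z=0$ if $i$ is even and at $z=1$ if $i$ is odd. By Hermite interpolation,
these functionals form a basis of the dual of the polynomials in $z$ of degree at
most $k-r$. This holds over $\Q$, and hence over $\sO$. Summing over $i$ and $r$,
we obtain
\[
\Phi(s_0)\leq\sum_{|\beta|+i\leq k}
\bigl((a-\rho)\beta_1+\rho\lfloor i/2\rfloor\bigr)=S(a-\rho)+T\rho.
\]
Since $\rho\geq s_0$, this proves \eqref{H_eq2}.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

In this section, we prove the following two inequalities and deduce Theorem
\ref{mainthm} from them.

\begin{proposition}\label{val_prop}
Consider a symmetric configuration of $Q$ points in dimension $n$, and let
$k\geq 1$.
\begin{enumerate}
\item\label{val_prop1}
If $Q\geq N_{n,\max\{k,n+1\}}$, then $F_k\leq\dfrac{S}{Q-n}A_Q$.
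\item\label{val_prop2}
If $k\leq n$ and $Q\geq N$, then $F_k\leq A_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $n$. For $n=1$ we have seen that $F_k=0$. Let $n\geq 2$.
By Lemma \ref{A_lem} \eqref{A_lem3}, we may use the results of Section
\ref{key_section}.

\eqref{val_prop1}
By Lemma \ref{A_lem} \eqref{A_lem2}, we may assume that $Q=N_{n,\max\{k,n+1\}}$.
Set
\[
M:=\begin{cases}
\lceil 2N/3\rceil & \text{if }k\geq n+1,\\
N_{n,n} & \text{if }k\leq n,
\end{cases}
\qquad
\lambda:=\frac{S}{Q-n},\qquad\theta:=\frac{Q-M}{Q-n}.
\]
If $k\geq n+1$, then $Q=N\geq n(2n+1)\geq 3(n+1)$ and $N_{n-1,k}<N/2$. If
$k\leq n$, then $Q-M=nM/(n+1)\geq 2n$. In both cases
\[
N_{n-1,\max\{k,n\}}\leq M\leq Q-n-1.
\]
We apply the induction hypothesis to $x'_1,\dots,x'_M$ in each degree $d\leq k$.
Since $\sum_{d\leq k}S_{n-1,d}=S$, Lemma \ref{L_lem} \eqref{L_lem1} gives
\[
\Phi(0)\leq\frac{S}{M-n+1}A'_M,\qquad\text{and so}\qquad
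(1-\theta)\Phi(0)\leq\lambda A'_M.
\]
Take $s_0$ and $a$ as in Proposition \ref{H_prop}. We estimate $\theta\Phi(s_0)$
by \eqref{H_eq2}, and $(1-\theta)\Phi(s_0)$ by Lemma \ref{L_lem} \eqref{L_lem2}.
Since $\theta S=\lambda(Q-M)$, we get
\begin{align*}
F_k&=\Phi(s_0)+\sum_{s\geq s_0}\Sigma(s)\\
&\leq\lambda A'_M+\sum_{s<s_0}\bigl((1-\theta)\Sigma(s)-\theta(S-T)\bigr)
+\lambda(Q-M)a+\sum_{s\geq s_0}\Sigma(s).
\end{align*}
Compare this with \eqref{H_eq1} term by term. The inequality $F_k\leq\lambda A_Q$
then follows from the next two claims.

In their proofs, $r$ denotes the largest index with $g_r>0$. If $r\geq 1$ and
$\mu:=m-1$, where $m$ is as in Proposition \ref{K_prop}, then
\begin{equation}\label{g_eq}
g_q\geq 1+(r-q)\mu\qquad(0\leq q\leq r).
\end{equation}

\begin{claim}\label{late_claim}
If $s\geq s_0$ and $m:=m_Q(s)$, then $\Sigma\leq\lambda(Q-m)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{late_claim}]
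If $g_0=N$, then $\Sigma=0$ and there is nothing to prove. This always happens
when $k\leq n$. So we may assume that $k\geq n+1$, $Q=N$, $\lambda>1$ and
$2N/3\leq g_0<N$. Set $h:=N-g_0\leq N/3$.

Since $N_{n-1,k}<N/2$, Lemma \ref{L_lem} \eqref{L_lem3} gives $\Sigma\leq S-N/6$.
We have $\lambda(N-m)=S-\lambda(m-n)$, so the claim holds if
$\lambda(m-n)\leq N/6$. We may therefore assume that $\mu>N/(6\lambda)$.

As $g_1\geq\dots\geq g_r$, we have $\Sigma\leq(r+1)h/2$. Also $h\leq N-m$, because
$m\leq g_0$. Hence the claim holds if $r+1\leq 2\lambda$. Suppose that
$r+1>2\lambda$, so that $r\geq 2$. By \eqref{g_eq}, we have
$\binom{r}{2}\mu<h\leq N/3$. Therefore
\[
r(r-1)<4\lambda<2(r+1),
\]
which forces $r\leq 3$. Since $g_2>0$, we also have $m\leq g_1\leq N/3$. Thus
$\Sigma\leq 2h\leq 2N/3\leq N-m$.
\end{proof}

\begin{claim}\label{early_claim}
If $s<s_0$ and $m:=m_M(s)$, then
\[
(1-\theta)\Sigma-\theta(S-T)\leq\lambda(M-m).
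\]
\end{claim}

\begin{proof}[Proof of Claim \ref{early_claim}]
We have $g_0<\min\{M,N\}$, so Proposition \ref{K_prop} applies with $R=M$. After
division by $\lambda$, the desired inequality reads
\begin{equation}\label{early_eq}
(M-n)\frac{\Sigma}{S}-(Q-M)\Bigl(1-\frac{T}{S}\Bigr)\leq M-m.
\end{equation}
Since $\Sigma\leq S$, it holds whenever
\begin{equation}\label{easy_eq}
m-n\leq(Q-M)\Bigl(1-\frac{T}{S}\Bigr).
\end{equation}

Assume that $k<n$. Then $m<N\leq M/2$. If $n=2$, then $m\leq 2$, and
\eqref{easy_eq} holds. If $n\geq 3$, then by \eqref{T_eq} the right hand side of
\eqref{easy_eq} is at least $2nM/(3n+3)\geq M/2$, and it holds again.

Assume that $k=n$. Then $M=N$ and $Q-M=S=nM/(n+1)$. By Proposition \ref{K_prop}
\eqref{K_prop2},
\[
(M-n)\frac{\Sigma}{S}\leq\Sigma+\frac{\Sigma}{n}\leq M-m+\frac{S}{2}.
\]
Now \eqref{early_eq} follows from $T\leq S/2$.

Assume that $k\geq n+1$. Then $Q=N\leq S$ and $g_0\leq M-1<2N/3$. If
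\eqref{easy_eq} fails, then $\mu>1+(N-M)/2>N/6$. By \eqref{g_eq}, we have
$\binom{r+1}{2}\mu<N$, so $r$ is $1$ or $2$. If $r=1$, then
\[
\Sigma=g_1\leq N/2,\qquad\mu\leq g_0-g_1=2g_0-N<N/3.
\]
If $r=2$, then
\[
\Sigma=N-(g_0-g_2)\leq N-2\mu<2N/3,\qquad\mu<N/3.
\]
In both cases $\Sigma/S\leq 2/3$ and $m<N/3+1$. The left hand side of
\eqref{early_eq} is therefore at most
\[
\frac{2}{3}(M-n)-\frac{1}{3}(N-M)=M-\frac{N+2n}{3}\leq M-m.\qedhere
\]
\end{proof}

This completes the proof of \eqref{val_prop1}.

\eqref{val_prop2}
We may assume that $Q=N$. For every $s$ we have $\Sigma(s)\leq N-m_N(s)$. This is
Proposition \ref{K_prop} \eqref{K_prop2} if $g_0<N$, and it is trivial if $g_0=N$.
By Lemma \ref{L_lem} and \eqref{A_eq},
\[
F_k\leq\sum_{d=1}^kF'_d+A_N-A'_N.
\]
For $d\leq\min\{k,n-1\}$, the induction hypothesis \eqref{val_prop2} and Lemma
\ref{A_lem} \eqref{A_lem2} give
\[
F'_d\leq A'_{N_{n-1,d}}\leq\frac{N_{n-1,d}-n+1}{N-n+1}A'_N.
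\]
For $d=k=n$, part \eqref{val_prop1} in dimension $n-1$ gives
\[
F'_n\leq\frac{S_{n-1,n}}{N-n+1}A'_N=\frac{N_{n-1,n}}{N-n+1}A'_N.
\]
The degree $d=1$ is always of the first kind, and $\sum_{d=0}^kN_{n-1,d}=N$. So the
numerators add up to at most $N-n$. Hence $\sum_dF'_d\leq A'_N$, and
$F_k\leq A_N$.
\end{proof}

We can now prove Theorem \ref{mainthm}. Set $c:=\lct((\A^n)^Q,\da_Q)$.

Let $k\geq n+1$ and $Q\geq N$. By Proposition \ref{Gr_prop}, we have
$c\leq(Q-n)/S$. If the inequality were strict, there would be a symmetric
configuration with $A_Q=cF_k>0$. This contradicts Proposition \ref{val_prop}
\eqref{val_prop1}.

Let $k\leq n$ and $Q=N$. Then $c\leq 1$, because $\da_N$ is a proper principal
ideal. Moreover $1\leq(N-n)/S$, because $N-S\geq n$. If $c<1$, then Proposition
\ref{Gr_prop} gives a symmetric configuration with $A_N=cF_k<F_k$. This
contradicts Proposition \ref{val_prop} \eqref{val_prop2}. The proof of Theorem
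\ref{mainthm} is complete.

\begin{remark}
Over $\mathbb{C}$, Theorem \ref{mainthm} gives the exact range of convergence of a
several-variable analogue of the complex Selberg integral. For $b>0$, with the
Fubini--Study metric and volume form,
\[
\int_{(\pr^n)^N}\|\Delta_{n,k}\|^{-2b}\,dV<\infty
\quad\Longleftrightarrow\quad b<\min\Bigl\{1,\frac{N-n}{S}\Bigr\}.
\]
Letting all the points collide at the same rate gives only the condition
$b<(N-1)/S$. For $n\geq 2$ and $k\geq n+1$, the integral diverges earlier, through
collapse of the points onto a hyperplane. The correction $n$ in Corollary
\ref{main_cor} is the dimension of the space of hyperplanes.
\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ABS]{ABS}
R.\ Andreasson, R.\ J.\ Berman and L.\ Svensson, \emph{Gibbs polystability of Fano
manifolds, stability thresholds and symmetry breaking}, preprint, 2025.

\bibitem[ACGH]{ACGH}
E.\ Arbarello, M.\ Cornalba, P.\ A.\ Griffiths and J.\ Harris, \emph{Geometry of
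algebraic curves, Vol.\ I}, Springer, New York, 1985.

\bibitem[B]{B}
R.\ J.\ Berman, \emph{K\"ahler-Einstein metrics, canonical random point processes
and birational geometry}, Algebraic geometry: Salt Lake City 2015, Proc.\ Sympos.\
Pure Math.\ \textbf{97.1} (2018), 29--73.

\bibitem[F]{F}
K.\ Fujita, \emph{On Berman--Gibbs stability and K-stability of $\Q$-Fano
varieties}, Compos.\ Math.\ \textbf{152} (2016), 288--298.

\bibitem[FO]{FO}
K.\ Fujita and Y.\ Odaka, \emph{On the K-stability of Fano varieties and
anticanonical divisors}, Tohoku Math.\ J.\ \textbf{70} (2018), 511--521.

\bibitem[KM]{KoMo}
J.\ Koll\'ar and S.\ Mori, \emph{Birational geometry of algebraic varieties},
Cambridge University Press, Cambridge, 1998.

\bibitem[L]{L}
R.\ Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, Berlin, 2004.

\bibitem[M]{M}
M.\ Musta\c{t}\u{a}, \emph{Multiplier ideals of hyperplane arrangements}, Trans.\
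Amer.\ Math.\ Soc.\ \textbf{358} (2006), 5015--5023.

\bibitem[T]{T}
M.\ Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic
spaces}, Nonarchimedean and tropical geometry, Simons Symp., Springer, 2016,
195--285.

\bibitem[XZ]{XZ}
C.\ Xu and Z.\ Zhuang, \emph{Open problems in K-stability of Fano varieties},
arXiv:2601.15576.

\end{thebibliography}

\end{document}
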